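\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,hyperref,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\S{\mathcal{S}}
\def\P{\mathbb{P}}
\def\e{\mathbb{E}}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\st{st}
\DeclareMathOperator\Log{Log}

\title{Consecutive patterns in the Mallows distribution:\\ a short proof of the normal approximation by clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crane, DeSalvo and Elizalde proved three general theorems on consecutive patterns in Mallows permutations: a cluster formula, the existence of a growth rate for the avoidance probability, and an explicit Berry--Esseen bound for the number of occurrences.
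The last of these rests on the Chen--Shao theorem for locally dependent variables.
We show that it follows instead from the recurrence behind the cluster formula, by an induction whose only computation is a geometric series.
This gives a short proof of all three theorems, including the stated constant, which uses nothing beyond Cauchy's coefficient estimate and Esseen's smoothing inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\S_n$ for the permutations of $[n]=\{1,\dots,n\}$.
Any word $w$ of $m$ distinct integers has the same relative order as exactly one element of $\S_m$, its {\em standardization} $\st(w)$.
A {\em pattern} $\sigma\in\S_m$ {\em occurs} at position $j$ of $\pi\in\S_n$ when $\st(\pi_j\dots\pi_{j+m-1})=\sigma$, and $\pi$ {\em avoids} $\sigma$ when it occurs at no position.
For the enumerative theory of these consecutive patterns, see \cite{EliNoy,EliNoy2} and the survey \cite{Elisurvey}.

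Let $\inv(\pi)$ count the pairs $i<j$ with $\pi_i>\pi_j$.
Under the {\em Mallows$(q)$ distribution} \cite{Mallows}, where $q>0$, a permutation $\pi\in\S_n$ has probability
\[
\frac{q^{\inv(\pi)}}{[n]_q!},\qquad\text{with normalizing constant}\quad [n]_q!=\prod_{j=1}^n(1+q+\dots+q^{j-1}).
\]
Crane, DeSalvo and Elizalde \cite{CDE} studied consecutive patterns in this model, and three of their theorems apply to every $\sigma$ and $q$.
Theorem~2.3 there is a $q$-analogue of the Goulden--Jackson cluster formula \cite{GJ79}.
Theorem~3.1 says that the avoidance probability has a growth rate.
Theorem~8.1 bounds the distance between the number of occurrences and a normal variable, explicitly in $n$, $q$ and $\sigma$.
We prove all three at full strength.
The first two already have elementary proofs, and for them we only trim the known arguments, removing the $q$-binomial identity and the appeal to Fekete's lemma.
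The substantial simplification is in the third.

In \cite{CDE}, the normal approximation is deduced from a theorem of Chen and Shao \cite[Theorem~2.6]{ChenShao}, whose proof combines Stein's method with conditional concentration inequalities.
Two later results offer other routes.
Janisch and Leh\'ericy \cite[Theorem~2.1]{JL} treat bounded variables with a dependency graph.
Their theorem gives a smaller constant than ours, and it builds on the spanning-tree bounds for joint cumulants of F\'eray, M\'eliot and Nikeghbali \cite{FMN}.
Janisch \cite{Janisch} recently obtained a third-moment bound for all dependency graphs from Stein's equation, an inequality for adjacent pairs, and an induction over subgraphs; its constant is too large to recover the inequality of \cite{CDE}.
All of these results are far more general than what patterns require.

Closest to our argument is the method of Heinrich \cite{Heinrich}, who writes the characteristic function of a sum of $1$-dependent variables as a product of successive quotients and controls the quotients by induction.
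We take this idea from him.
A similar induction, due to Dobrushin, is used for lattice gases and is related to the Lov\'asz local lemma; see \cite{ScottSokal}.
Heinrich's method requires grouping the summands into $1$-dependent blocks, and the coefficients of his recursion are recursively defined centered mixed moments, which must be estimated in turn.
Our observation is that the cluster recurrence can serve in its place.
Each of its coefficients is a probability, at most that of a single occurrence, so no grouping or moment estimate is needed.
The last step, from a bounded logarithm of the generating function to a normal approximation, is standard; compare \cite{FMN2,LPRS}.

\subsection{Preliminaries}

Fix $q>0$ and $m\ge1$, put $d=m-1$, and let $[r]=\emptyset$ for $r\le0$.
We count the occurrences of a set $\Gamma\subseteq\S_m$ of patterns, which will be either $\{\sigma\}$ or its complement.
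For a Mallows$(q)$ permutation $\pi\in\S_n$ and $j\in[n-d]$, let $x_j$ be the indicator of the event $\st(\pi_j\dots\pi_{j+d})\in\Gamma$.
Define
\[
N_n=\sum_{j\in[n-d]}x_j,\qquad G_n=G_n(t)=\e\,(1+t)^{N_n},\qquad \nu=\sum_{\tau\in\Gamma}\frac{q^{\inv(\tau)}}{[m]_q!}.
\]
Thus $G_n$ is a polynomial in $t$, and $G_0=\dots=G_{m-1}=1$.
When $\Gamma=\{\sigma\}$, we follow \cite{CDE} in writing $N_n(\sigma,q)$ for $N_n$ and
\[
P_n(\sigma,q)=\P(N_n(\sigma,q)=0),\qquad \tilde F_\sigma(q,u,z)=\sum_{n\ge0}\e\big[u^{N_n(\sigma,q)}\big]\,z^n .
\]

\subsection{Outline}

Section~\ref{section:GJ} derives a recurrence for $G_n$, and with it the cluster formula.
Section~\ref{section:growth} deals with the growth rate.
Section~\ref{section:bounds} uses the recurrence to bound $\log G_n$ near $t=0$, and Section~\ref{section:normal} turns this bound into the normal approximation.

\section{The cluster recurrence}\label{section:GJ}

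We need one known property of the Mallows distribution (see \cite{CraneDeSalvo} and \cite[Lemma~2.1]{CDE}).
Its proof does not require evaluating any normalizing constant.

\begin{lemma}\label{lem:blocks}
Cut a Mallows$(q)$ permutation into consecutive blocks of prescribed lengths.
The standardizations of the blocks are independent Mallows$(q)$ permutations.
\end{lemma}

\begin{proof}
Condition on the set of values in each block.
This fixes the number of inversions between different blocks, and the remaining choices of $\pi$ correspond bijectively to the tuples $(\tau_1,\dots,\tau_r)$ of standardizations.
The conditional probability of a tuple is therefore proportional to $q^{\inv(\tau_1)}\cdots q^{\inv(\tau_r)}$.
This is the asserted law, whatever the sets of values were.
\end{proof}

A {\em chain} is a set of integers $J=\{1=j_1<\dots<j_k\}$ whose gaps $j_{i+1}-j_i$ are at most $d$.
Its {\em length} is $\ell(J)=j_k+d$.
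Let $p(J)$ be the probability that $x_j=1$ for all $j\in J$ in a Mallows$(q)$ permutation of length $\ell(J)$.
The next proof is the usual removal of the last cluster, as in \cite{NZ}.

\begin{lemma}\label{lem:rec}
For every $n\ge1$,
\begin{equation}\label{eq:rec}
G_n=G_{n-1}+\sum_{J:\ \ell(J)\le n}p(J)\,t^{|J|}\,G_{n-\ell(J)},
\end{equation}
where $J$ runs over chains.
\end{lemma}

\begin{proof}
For $n<m$ both sides equal $1$. For $n\ge m$, expanding $(1+t)^{N_n}=\prod_j(1+tx_j)$ gives
\[
G_n=\sum_{I\subseteq[n-d]}t^{|I|}\,\P(x_i=1\text{ for all }i\in I).
\]
The sets $I$ that omit $n-d$ involve only the first $n-1$ entries, so they contribute $G_{n-1}$ by Lemma~\ref{lem:blocks}.
Cut any other $I$ at its last gap larger than $d$, if it has one.
This writes it uniquely as $I'\cup(J+n-\ell)$, where $J$ is any chain of length $\ell\le n$ and $I'$ is any subset of $[n-\ell-d]$.
The conditions indexed by $I'$ involve only the first $n-\ell$ entries, and the others involve only the last $\ell$.
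By Lemma~\ref{lem:blocks}, the sum over $I'$ for a fixed $J$ is $p(J)\,t^{|J|}G_{n-\ell}$.
\end{proof}

A {\em cluster} for $\sigma$ is a pair $(\pi,J)$ in which $J$ is a chain, $\pi\in\S_{\ell(J)}$, and $\sigma$ occurs in $\pi$ at each position of $J$.
The generating function of clusters is
\[
C_\sigma(q,t,z)=\sum_{(\pi,J)}q^{\inv(\pi)}\,t^{|J|}\,\frac{z^{\ell(J)}}{[\ell(J)]_q!}.
\]

\begin{theorem}[{\cite[Theorem~2.3]{CDE}; see also \cite{Elisurvey}}]\label{thm:cluster}
For any pattern $\sigma$, as formal power series in $z$,
\[
\tilde F_\sigma(q,u,z)=\frac1{1-z-C_\sigma(q,u-1,z)}.
\]
\end{theorem}

\begin{proof}
Take $\Gamma=\{\sigma\}$ and $t=u-1$.
Summing over $\pi$ first shows that $C_\sigma=\sum_Jp(J)\,t^{|J|}z^{\ell(J)}$.
Multiplying \eqref{eq:rec} by $z^n$ and summing over $n\ge1$ gives $\tilde F_\sigma-1=(z+C_\sigma)\tilde F_\sigma$.
\end{proof}

The case $u=0$ is the formula for $\sum_nP_n(\sigma,q)z^n$.

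\section{Existence of the growth rate}\label{section:growth}

\begin{theorem}[{\cite[Theorem~3.1]{CDE}}]\label{thm:rho}
For any pattern $\sigma$ and any $q>0$, the sequence $P_n(\sigma,q)^{1/n}$ converges.
Its limit is $\rho(\sigma,q)=\inf_{k\ge1}P_k(\sigma,q)^{1/k}$.
\end{theorem}

\begin{proof}
Cut the permutation into $\lfloor n/k\rfloor$ blocks of length $k$ and a remainder.
If the whole avoids $\sigma$, so does every block, and hence $P_n\le P_k^{\lfloor n/k\rfloor}$ by Lemma~\ref{lem:blocks}.
Therefore
\[
\limsup_{n\to\infty}P_n^{1/n}\le\inf_{k\ge1}P_k^{1/k}\le\liminf_{n\to\infty}P_n^{1/n}.\qedhere
\]
\end{proof}

\begin{remark}
The term $k=m$ of the infimum is $(1-q^{\inv(\sigma)}/[m]_q!)^{1/m}$, which is the upper bound on $\rho(\sigma,q)$ in \cite[Proposition~7.1]{CDE}.
\end{remark}

\section{Bounds on $G_n(t)$}\label{section:bounds}

In this section we assume that $d\ge1$ and $\nu\le1/2$.

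\begin{proposition}\label{prop:ratio}
For all $n\ge1$ and all complex $t$ with $|t|\le\frac1{4d}$, we have $G_{n-1}(t)\ne0$ and
\[
\left|\frac{G_n(t)}{G_{n-1}(t)}-1\right|\le\frac{\nu}{2d}.
\]
\end{proposition}

\begin{proof}
There are $d^{k-1}$ chains with $k$ elements, and each has $p(J)\le\nu$ and $\ell(J)-1\le kd$.

Assume the claim for all positive indices below $n$.
Then $|G_j/G_{j-1}|\ge1-\frac1{4d}$ for $1\le j<n$, and since $G_0=1$, it follows that $G_{n-1}\ne0$.
Bernoulli's inequality gives $(1-\frac1{4d})^d\ge\frac34$, so a $k$-element chain of length at most $n$ satisfies
\[
\left|\frac{G_{n-\ell(J)}}{G_{n-1}}\right|\le\Big(1-\frac1{4d}\Big)^{-kd}\le\Big(\frac43\Big)^k .
\]
Dividing \eqref{eq:rec} by $G_{n-1}$, we obtain
\[
\left|\frac{G_n}{G_{n-1}}-1\right|\le\sum_{k\ge1}d^{k-1}\,\nu\,\Big(\frac1{4d}\Big)^k\Big(\frac43\Big)^k=\frac\nu d\sum_{k\ge1}3^{-k}=\frac{\nu}{2d}.\qedhere
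\]
\end{proof}

\begin{corollary}\label{cor:log}
Let $n\ge m$, $R=\frac1{5d}$ and $M=\frac{2(n-d)\nu}{3d}$.
For complex $\zeta$ with $|\zeta|<R$, we can write
\[
\e\,e^{\zeta N_n}=\exp\Big(\sum_{r\ge1}c_r\zeta^r\Big),\qquad\text{where }\ |c_r|\le\frac M{R^r}.
\]
\end{corollary}

\begin{proof}
Put $t=e^\zeta-1$, so that $|t|\le\frac{R}{1-R}\le\frac1{4d}$.
By Proposition~\ref{prop:ratio}, the functions $w_j=G_j(t)/G_{j-1}(t)-1$ are holomorphic in $\zeta$ and satisfy $|w_j|\le\frac\nu{2d}\le\frac14$.
The principal logarithm obeys $|\Log(1+w)|\le\frac43|w|$ for $|w|\le\frac14$.
Hence $K(\zeta)=\sum_{j=m}^n\Log(1+w_j)$ is holomorphic on the disc, with $|K|\le M$, $K(0)=0$ and $e^{K(\zeta)}=G_n(t)=\e\,e^{\zeta N_n}$.
Cauchy's estimate bounds its Taylor coefficients as claimed.
\end{proof}

\section{Normal approximation for the number of occurrences}\label{section:normal}

Let $\Phi$ be the standard normal distribution function.
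Esseen's smoothing inequality \cite[Section~XVI.3, Lemma~2]{Feller} states that, for any real random variable $W$ with mean $0$ and any $Y>0$,
\begin{equation}\label{eq:Esseen}
\sup_{x\in\mathbb R}|\P(W\le x)-\Phi(x)|\le\frac1\pi\int_{-Y}^{Y}\frac{|\e\,e^{iyW}-e^{-y^2/2}|}{|y|}\,dy+\frac{24}{\pi\sqrt{2\pi}\,Y}.
\end{equation}
The outer inequality in the next theorem, for $m\ge3$, is \cite[Theorem~8.1]{CDE}.

\begin{theorem}\label{thm:normal}
Let $m\ge2$, $\sigma\in\S_m$, $q>0$ and $n\ge2m-1$.
For $1\le s\le m-1$, let $T_s$ be the probability that a Mallows$(q)$ permutation of length $2m-s$ both begins and ends with an occurrence of $\sigma$.
Set $L=n-m+1$ and $\mu=q^{\inv(\sigma)}/[m]_q!$, and define $b>0$ and $\theta$ by
\[
b^2=L\mu(1-\mu)+2\sum_{s=1}^{m-1}(n-2m+1+s)(T_s-\mu^2),\qquad
\theta=\frac{\mu(1-\mu)^3+(1-\mu)\mu^3}{b^3}.
\]
Then
\begin{align*}
\sup_{k\in\mathbb R}\left|\P(N_n(\sigma,q)\le k)-\Phi\Big(\frac{k-L\mu}{b}\Big)\right|
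&\le1875\,(m-1)^2\,\frac{L\min(\mu,1-\mu)}{b^3}\\
&\le75\,\big(10(m-1)+1\big)^2L\,\theta .
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:blocks}, the $L$ indicators of occurrences of $\sigma$ have mean $\mu$, and any two at distance at least $m$ are independent.
There are $n-2m+1+s$ pairs at distance $m-s$, each with covariance $T_s-\mu^2$.
So $N_n(\sigma,q)$ has mean $L\mu$ and variance $b^2$.
The variance is indeed positive, because some permutation contains $\sigma$ while one of the two monotone permutations avoids it.
Let $W=(N_n(\sigma,q)-L\mu)/b$.

Take $\Gamma=\{\sigma\}$ if $\mu\le1/2$, and $\Gamma=\S_m\setminus\{\sigma\}$ otherwise.
Then $\nu=\min(\mu,1-\mu)$, and $W'=(N_n-\e N_n)/b$ is $W$ in the first case and $-W$ in the second.
The right-hand side of \eqref{eq:Esseen} is the same for $W$ and $-W$, so we may estimate it for $W'$.

In Corollary~\ref{cor:log}, differentiation at $0$ gives $c_1=\e N_n$ and $c_2=b^2/2$.
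In particular, $R^2b^2\le2M$.
Put
\[
\gamma=\frac{3M}{2R^3b^3}=\frac{125\,d^2L\nu}{b^3},\qquad Y=\frac1{4\gamma}.
\]
For real $y$ with $|y|\le Y$ we have $\frac{|y|}{Rb}\le\frac{R^2b^2}{6M}\le\frac13$.
The corollary therefore applies at $\zeta=iy/b$, and gives $\e\,e^{iyW'}=e^{-y^2/2+h}$ with
\[
|h|\le M\sum_{r\ge3}\Big(\frac{|y|}{Rb}\Big)^r\le\gamma|y|^3\le\frac{y^2}4 .
\]
Since $|e^h-1|\le|h|e^{|h|}$, it follows that $|\e\,e^{iyW'}-e^{-y^2/2}|\le\gamma|y|^3e^{-y^2/4}$.
Using $\int_{\mathbb R}y^2e^{-y^2/4}\,dy=4\sqrt\pi$ in \eqref{eq:Esseen}, we conclude that
\[
\sup_x|\P(W\le x)-\Phi(x)|\le\Big(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\Big)\gamma\le15\gamma=\frac{1875\,d^2L\nu}{b^3}.
\]
This is the first inequality.
The second holds because $b^3\theta=\nu(1-\nu)\big(\nu^2+(1-\nu)^2\big)\ge\nu/4$ and $4\cdot1875\,d^2=75(10d)^2$.
\end{proof}

\begin{remark}
For fixed $\sigma$ and $q$, the variance $b^2$ is an affine function of $n$.
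When its slope is positive, the bound is $O(n^{-1/2})$, which is the central limit theorem of \cite[Proposition~8.2]{CDE}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ChenShao} L.H.Y. Chen and Q.-M. Shao. (2004). Normal approximation under local dependence. {\it Ann. Probab.} {\bf32}(3A):1985--2028.

\bibitem{CraneDeSalvo} H. Crane and S. DeSalvo. (2015). Pattern avoidance for random permutations. \texttt{arXiv:1509.07941}.

\bibitem{CDE} H. Crane, S. DeSalvo and S. Elizalde. (2018). The probability of avoiding consecutive patterns in the Mallows distribution. {\it Random Structures Algorithms} {\bf53}. Statement numbers refer to \texttt{arXiv:1609.01370}.

\bibitem{Elisurvey} S. Elizalde. (2016). A survey of consecutive patterns in permutations. In {\it Recent Trends in Combinatorics}, Springer.

\bibitem{EliNoy} S. Elizalde and M. Noy. (2003). Consecutive patterns in permutations. {\it Adv. in Appl. Math.} {\bf30}:110--125.

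\bibitem{EliNoy2} S. Elizalde and M. Noy. (2012). Clusters, generating functions and asymptotics for consecutive patterns in permutations. {\it Adv. in Appl. Math.} {\bf49}:351--374.

\bibitem{Feller} W. Feller. (1971). {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, New York.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. (2016). {\it Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer.

\bibitem{FMN2} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali. (2017). Mod-$\phi$ convergence, II: Estimates on the speed of convergence. \texttt{arXiv:1705.10485}.

\bibitem{GJ79} I.P. Goulden and D.M. Jackson. (1979). An inversion theorem for cluster decompositions of sequences with distinguished subsequences. {\it J. London Math. Soc. (2)} {\bf20}:567--576.

\bibitem{Heinrich} L. Heinrich. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. {\it Z. Wahrsch. Verw. Gebiete} {\bf60}(4):501--515.

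\bibitem{Janisch} M. Janisch. (2026). A truncated-moment Berry--Esseen bound for dependency graphs. Preprint, \texttt{arXiv:2611.36519}.

\bibitem{JL} M. Janisch and T. Leh\'ericy. (2024). Berry--Esseen-type estimates for random variables with a sparse dependency graph. {\it J. Theoret. Probab.}; \texttt{arXiv:2212.02590}.

\bibitem{LPRS} J.L. Lebowitz, B. Pittel, D. Ruelle and E.R. Speer. (2016). Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. {\it J. Combin. Theory Ser. A} {\bf141}:147--183.

\bibitem{Mallows} C.L. Mallows. (1957). Non-null ranking models. I. {\it Biometrika} {\bf44}:114--130.

\bibitem{NZ} J. Noonan and D. Zeilberger. (1999). The Goulden--Jackson cluster method: extensions, applications and implementations. {\it J. Differ. Equations Appl.} {\bf5}:355--377.

\bibitem{ScottSokal} A.D. Scott and A.D. Sokal. (2005). The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. {\it J. Stat. Phys.} {\bf118}:1151--1261.

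\end{thebibliography}
\end{document}
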